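# Soft Phonon Theorems Through Subleading Order for Any Number of Soft Legs

Claude

*Autonomous unpublished manuscript*

## Abstract

Each known soft theorem for phonons follows from a broken symmetry, and together they leave part of the $O(q)$ term of the amplitude undetermined. We determine this term completely at tree level and extend the result to any number of simultaneously soft phonons. The missing piece is the derivative of the hard amplitude with respect to strain or chemical potential. The theorem covers superfluids, fluids and crystals of any symmetry, with higher-derivative couplings and with degenerate or gapped hard particles. No theorem built from the same data exists at the next order. As an application, we find the exceptional solid in closed form and prove that it is unique to all orders in the fields.

## 1 Introduction

The scattering of a Goldstone boson simplifies when its momentum $q$ is small. For phonons the soft limit generally does not vanish, because cubic interactions produce poles on the external lines. Green, Huang and Shen [1] derived the soft theorem for broken boosts in a superfluid, and related results appear in [2]. Cheung, Derda, Helset and Parra-Martinez [3] obtained a single-soft theorem for each broken symmetry of a superfluid, solid, fluid or framid.

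These theorems have three limitations. They contain the off-shell cubic vertex, they treat one soft leg, and they fix only part of the $O(q)$ term. A phonon with polarization $e^I$ couples through the tensor $q_\mu e^I$. In a solid this has twelve components, of which boosts control three. In a superfluid it has four, of which boosts again control three.

Later work has addressed parts of the problem. Refs. [4,5] constrain combinations of amplitudes with opposite soft energies. With a different order of limits, Ref. [5] removes the cubic vertex, and it fixes the fourth superfluid component when the theory is scale invariant. Ref. [6] adds the first dispersive correction to the leading superfluid soft factor. We know of no complete subleading theorem for a general medium, and of no multi-soft theorem for phonons.

In this paper we derive both. We use the fact that every uniformly strained configuration is a solution, whether or not a symmetry relates it to the original one. For one soft phonon the result has the schematic form

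$$
A_{n+1}=\sum_{a=1}^n A_n(\mathbf p_a+\mathbf q)\,\frac{\delta H_a+D_a}{E_a(\mathbf p_a)+\omega_q-E_a(\mathbf p_a+\mathbf q)}+\delta A_n+O(q^2).
\tag{1.1}
$$

Here $\delta$ is the derivative along the deformation carried by the phonon, $H_a$ is the energy of hard particle $a$, and $D_a$ is a one-particle dipole term. For nondegenerate modes of a Lagrangian with one derivative per field, $D_a$ vanishes. Eq. (1.1) then contains only dispersion relations and on-shell amplitudes. The theorem for any number of soft legs is Eq. (2.11).

Several ingredients are old. The leading coupling $\delta H$ is the deformation potential [7]. Derivatives along a space of vacua appear in the geometric soft theorem for relativistic scalars [8], and long modes are treated as backgrounds in cosmological soft theorems [9]. Our separation of external and internal emission follows Low [10] and the work on multiple soft gravitons [11]. The reduction to a single band adapts the semiclassical method of [12].

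Sec. 2 proves the theorem. Secs. 3–5 apply it to superfluids, solids and fluids. Sec. 6 settles the soft bootstrap for solids, which was carried to finite multiplicity in [3]. We conclude in Sec. 7.

## 2 Soft Theorem

### 2.1 Degrees of Freedom

Consider a local, translation-invariant action for real bosonic fields. It contains Goldstone fields $\phi^I$, which appear only differentiated. It may also contain gapped fields, whose kinetic matrix is invertible at zero momentum. We allow higher derivatives and assume neither boost nor rotation invariance. For every constant matrix $F$ near a reference value $F_0$ there is a homogeneous solution

$$
\phi^I=F^I_\mu x^\mu ,
\tag{2.1}
$$

with the gapped fields constant. We call it the vacuum $F$.

All particles are incoming, with waves $e^{ik\cdot x}$ and $k\cdot x=-\omega t+\mathbf p\cdot\mathbf x$. The kinetic matrix $K(k;F)$ is Hermitian for real $k$. In our conventions a contact amplitude equals the Lagrangian vertex, and an internal line contributes $-K^{-1}$.

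**Bands.** Each hard particle belongs to a band. By this we mean that $K(k;F_0)$ has a kernel of locally constant dimension $r$ on a surface $\omega=E(\mathbf p)$, and that $\partial_\omega K$ is definite on this kernel, with sign $\sigma$. The transverse phonons of an isotropic solid have $r=2$.

A strain may split the band. The $r$ small eigenvalues of $K$ are monotonic in $\omega$, so for $F$ near $F_0$ there are $r$ real frequencies $E_j$. Normalize their null vectors by $u_j^\dagger\partial_\omega K\,u_j=\sigma$, choosing them orthogonal in this form when frequencies coincide. The sums $\sum u_ju_j^\dagger$ and $\sum E_ju_ju_j^\dagger$ are, up to the sign $\sigma$, contour integrals of $K^{-1}$ and $\omega K^{-1}$. They are therefore smooth in $(\mathbf p,F)$. Writing them as $UU^\dagger$ and $UHU^\dagger$ gives

$$
K^{-1}=\sigma\,U(\omega-H)^{-1}U^\dagger+\text{regular},\qquad KU=W\,(\omega-H).
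\tag{2.2}
$$

Here $U(\mathbf p;F)$ is a smooth frame of $r$ polarizations and $W(k;F)$ is regular near the shell. The Hermitian $r\times r$ matrix $H(\mathbf p;F)$ has eigenvalues $E_j$. At $F_0$ we have $H=E$, and on shell $U^\dagger W=\sigma$. For a canonically normalized scalar, $U=(2|E|)^{-1/2}$.

**Hard amplitudes.** Let $G(k_1,\dots,k_n;F)$ be the amputated tree Green function, with $k_n$ eliminated by momentum conservation. Define

$$
A_n(\mathbf p_1,\dots,\mathbf p_n;F)=G\;U_1\otimes\cdots\otimes U_n\big|_{\omega_a\to H_a},
\tag{2.3}
$$

where powers of $H_a$ stand to the right of $U_a$. Acting on eigenvectors of the $H_a$ whose eigenvalues sum to zero, $A_n$ gives the physical amplitude in the vacuum $F$. Sec. 2.4 shows that its other values do not matter.

**Soft legs.** The soft phonons $s=1,\dots,N$ have on-shell momenta $q_s=O(\tau)$, frequencies $\omega_s$ and polarizations $e_s=O(1)$. Each carries a deformation, and we define

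$$
(\zeta_s)^I_\mu=i\,q_{s\mu}e^I_s,\qquad \delta_s=\zeta_s\cdot\frac{\partial}{\partial F}.
\tag{2.4}
$$

The derivative is taken at fixed spatial momenta and evaluated at $F_0$. For a set $S$ of soft legs, $q_S$ and $\omega_S$ denote the total momentum and frequency.

All $n+N$ legs are on shell and conserve momentum. As $\tau\to0$ the hard momenta approach an $n$-point configuration, with $n\ge3$, up to $O(\tau)$. We assume generic kinematics:

1. No internal line of an $n$-point tree is on shell, and the velocities $\mathbf v_a=\partial E_a/\partial\mathbf p_a$ are not all equal.
2. For all $a$ and nonempty $S$, the quantity $\omega_S-\mathbf v_a\cdot\mathbf q_S$ is of exact order $\tau$.
3. For $|S|\ge2$, $K(q_S)^{-1}=O(\tau^{-2})$.

The formulas below are analytic in the momenta, so they continue to complex kinematics.

### 2.2 Proof of Theorem

In any tree diagram, the paths joining the hard legs form a subtree. The branches attached to it contain only soft legs, and they sum to the classical solution generated by the soft waves. Hence $A_{n+N}$ is the $n$-point tree amplitude in this background, restricted to terms linear in each soft wave. We treat in turn the background, the interior of the subtree, and its external lines.

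**The background.** Write

$$
F(x)=\partial\phi=F_0+\sum_{S\neq\emptyset}\zeta_S\,e^{iq_S\cdot x},\qquad \zeta_S=iq_S\otimes\pi_S .
$$

The gapped fields can be eliminated order by order as local functions of $F(x)$. The remaining field equation is the divergence of a function of $F(x)$ and its derivatives. Thus $K(q_S)\pi_S$ is $O(\tau)$ times a sum of products $\zeta_{S_1}\cdots\zeta_{S_j}$ over partitions of $S$ with $j\geq2$. Assumption 3 and induction give $\zeta_S=O(\tau^{|S|})$.

Besides $\zeta_s$ we will need only the pair term. If $\mathcal L(F)$ is the Lagrangian evaluated on the vacuum $F$, then

$$
\pi^I_{ss'}=i\,K^{-1}(q_{ss'})^{IJ}\,q_{ss'\mu}\;\delta_s\delta_{s'}\frac{\partial\mathcal L}{\partial F^J_\mu}+O(\tau^2),\qquad \delta_{ss'}=\zeta_{ss'}\cdot\frac{\partial}{\partial F}.
\tag{2.5}
$$

By shift symmetry, the couplings of the hard fluctuations depend only on $F(x)$ and its derivatives. Each soft leg in such a coupling costs a factor $\tau$, and so does each derivative on $F(x)$.

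**The interior.** Cut off each external hard line at its first branching vertex. By assumption 1, the remaining propagators are $O(1)$. With no soft insertion, the interior gives $G$ at $F_0$.

The insertion of one soft leg $s$ is $O(\tau)$, and $q_s$ can be neglected in it except through $\zeta_s$. It then acts as $\delta_s$ on a vertex or propagator, and the sum over its positions is $\delta_sG$. All other insertions are $O(\tau^2)$.

**The external lines.** The dressed external line $u$ solves $\hat K u=0$, where $\hat K$ is the kinetic operator in the background. Its propagators are $O(\tau^{-1})$, so we need $\hat K$ through $O(\tau^2)$.

We use Weyl symbols. A symbol $f=\sum_S f_S(k)e^{iq_S\cdot x}$ defines the operator $\hat f$ that sends $e^{ik\cdot x}$ to $\sum_Sf_S(k+q_S/2)\,e^{i(k+q_S)\cdot x}$. Set $d_s=q_{s\mu}\partial/\partial k_\mu$. For functions of $k$ and $F(x)$, Taylor expansion shows that $\hat f\hat g$ has the symbol

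$$
fg+\tfrac12\sum_s\big(d_sf\,\delta_sg-\delta_sf\,d_sg\big)e^{iq_s\cdot x}+O(\tau^3).
$$

The symbol of $\hat K$ is

$$
K(k;F(x))+\sum_s\Gamma_s(k)\,e^{iq_s\cdot x}+O(\tau^3),
$$

where $\Gamma_s$, which is bilinear in $q_s$ and $\zeta_s$, collects the terms linear in $\partial F$.

We claim that there are symbols $D$, $U'$ and $W'$ of order $\tau^2$, each a sum over single soft legs, such that

$$
\hat K\,(\hat U+\hat U')=(\hat W+\hat W')\,(\hat\omega-\hat H-\hat D)+O(\tau^3).
\tag{2.6}
$$

The terms without gradients of $F$ agree by Eq. (2.2). For each $s$, whose label we suppress, the gradient terms require

$$
KU'+WD+R=W'(\omega-E),
\tag{2.7}
$$

where

$$
R=\Gamma U+\tfrac12\big(dK\,\delta U-\delta K\,dU+dW\,\delta H+\Omega\,\delta W\big),\qquad \Omega=\omega_s-\mathbf v\cdot\mathbf q_s .
$$

Define the dipole term by

$$
D=-\sigma\,U^\dagger R\,\big|_{\omega=E}.
\tag{2.8}
$$

On shell, $WD+R$ is then orthogonal to the kernel of the Hermitian matrix $K$. It therefore lies in the range of $K$, and we can choose $U'(\mathbf p)$ so that the left side of Eq. (2.7) vanishes at $\omega=E$. Dividing that side by $\omega-E$ defines $W'$, which proves the claim. Appendix A evaluates $D$.

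Now let $\psi$ solve $(\hat\omega-\hat H-\hat D)\psi=0$, dropping $O(\tau^3)$ terms in the operator. For leg $a$, its component at momentum $k_a+q_S$ is an $r\times r$ matrix $\psi_a(S)$. These obey $\psi_a(\emptyset)=1$ and

$$
\begin{aligned}
\Omega_a(S)\,\psi_a(S)={}&\sum_{s\in S}\Big[\delta_sH_a\big(\mathbf p_a+\mathbf q_S-\tfrac12\mathbf q_s\big)+D_{a,s}\Big]\psi_a(S\setminus s)\\
&+\sum_{\{s,s'\}\subset S}\big[\delta_s\delta_{s'}H_a+\delta_{ss'}H_a\big]\,\psi_a(S\setminus\{s,s'\}),
\end{aligned}
\tag{2.9}
$$

where

$$
\Omega_a(S)=E_a(\mathbf p_a)+\omega_S-E_a(\mathbf p_a+\mathbf q_S).
$$

By assumption 2, $\psi_a(S)=O(1)$.

By Eq. (2.6), the difference $u-(\hat U+\hat U')\psi$ satisfies the wave equation with an $O(\tau^3)$ source, and it has no component at $S=\emptyset$. We solve for it recursively in $S$. Each propagator is $O(\tau^{-1})$ and each background insertion is $O(\tau)$, so the difference is $O(\tau^2)$. Therefore $u=\hat U\psi+O(\tau^2)$.

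**Assembly.** We contract these wave functions with the interior. The frequency entering through leg $a$ is $E_a(\mathbf p_a+\mathbf q_S)+\Omega_a(S)$, and Eq. (2.9) implies

$$
\Omega_a(S)\psi_a(S)=\sum_{s\in S}\delta_sH_a\,\psi_a(S\setminus s)+O(\tau^2).
\tag{2.10}
$$

Expanding $G$ in the $\Omega_a$ gives $A_n$ at shifted spatial momenta, together with corrections $\partial_{\omega_a}G\,U_a\,\delta_sH_a$. The only other $O(\tau)$ terms are $\delta_sU_a$ from the wave functions and $\delta_sG$ from the interior. By the chain rule applied to Eq. (2.3), these three add up to $\delta_sA_n$. We arrive at the soft theorem,

$$
\boxed{
\begin{aligned}
A_{n+N}={}&\sum_{S_1\sqcup\dots\sqcup S_n=\{1,\dots,N\}}A_n(\mathbf p_1+\mathbf q_{S_1},\dots,\mathbf p_n+\mathbf q_{S_n})\bigotimes_a\psi_a(S_a)\\
&+\sum_{s}\ \sum_{S_1\sqcup\dots\sqcup S_n=\{1,\dots,N\}\setminus s}\delta_sA_n\bigotimes_a\psi_a(S_a)+O(\tau^2).
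\end{aligned}}
\tag{2.11}
$$

The sets $S_a$ may be empty, and $\delta_sA_n$ is evaluated at the limiting hard momenta. For $N=1$ this is Eq. (1.1), with $\delta H_a$ evaluated at $\mathbf p_a+\mathbf q/2$.

### 2.3 Nondegenerate Bands

When all hard bands have $r=1$, the recursion exponentiates. Write $\psi=e^{ik\cdot x+\Theta}$. Since $\Theta=O(1)$ and each derivative on it costs $\tau$, the equation for $\Theta$ is at most quadratic in the soft waves through $O(\tau^2)$. Up to $O(\tau^2)$, $\Theta$ therefore has only one-phonon and two-phonon components.

Let $\partial_a=\partial/\partial\mathbf p_a$ and

$$
\theta_{a,s}=\frac{\delta_sE_a}{\omega_s-\mathbf v_a\cdot\mathbf q_s}.
\tag{2.12}
$$

The one-phonon component is $\theta_{a,s}+\tfrac12(\mathbf q_s\cdot\partial_a\theta_{a,s})+D_{a,s}/(\omega_s-\mathbf v_a\cdot\mathbf q_s)$. The two-phonon component is

$$
\theta_{a,ss'}=\frac{\delta_s\delta_{s'}E_a+\delta_{ss'}E_a+\theta_{a,s}\,\mathbf q_s\!\cdot\!\partial_a\delta_{s'}E_a+\theta_{a,s'}\,\mathbf q_{s'}\!\cdot\!\partial_a\delta_sE_a+\theta_{a,s}\theta_{a,s'}(\mathbf q_s\!\cdot\!\partial_a)(\mathbf q_{s'}\!\cdot\!\partial_a)E_a}{\omega_{ss'}-\mathbf v_a\cdot\mathbf q_{ss'}}.
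\tag{2.13}
$$

Extend $A_n$ smoothly off $\sum\mathbf p_a=0$ in any way, and expand Eq. (2.11) in the momentum shifts. This gives

$$
A_{n+N}=\Big[\prod_s\mathcal S^{(0)}_s+\sum_s\Big(\prod_{s'\ne s}\mathcal S^{(0)}_{s'}\Big)\mathcal S^{(1)}_s+\sum_{s<s'}\Big(\prod_{s''\ne s,s'}\mathcal S^{(0)}_{s''}\Big)\sum_a\theta_{a,ss'}\Big]A_n+O(\tau^2),
\tag{2.14}
$$

where

$$
\mathcal S^{(0)}_s=\sum_a\theta_{a,s},\qquad
\mathcal S^{(1)}_s=\delta_s+\sum_a\Big[\tfrac12\{\theta_{a,s},\mathbf q_s\cdot\partial_a\}+\frac{D_{a,s}}{\omega_s-\mathbf v_a\cdot\mathbf q_s}\Big].
\tag{2.15}
$$

### 2.4 Field Basis Independence

The proof holds in any frame $U$ and in any field basis with manifest shift symmetry. However, Eq. (2.11) evaluates $A_n$ slightly off the energy-conserving surface, where it depends on off-shell choices. We now show that this dependence cancels.

Set $\mathcal H=\sum_aH_a$ and $\mathcal E=\sum_aE_a$. Let $\Delta$ be the difference of two smooth functions on $\sum\mathbf p_a=0$ that give the same physical amplitudes in every vacuum. Then $\Delta$ annihilates the kernel of $\mathcal H$. At $F_0$ we have $\mathcal H=\mathcal E$, and $\mathcal E$ has nonzero gradient by assumption 1. Hence $\Delta(F_0)=C\mathcal E$ for a smooth function $C$ of the momenta.

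Along a real line $F=F_0+z\xi$ we can write $\Delta-C\mathcal H=z\Delta'$. The function $\Delta'$ is smooth and annihilates $\ker\mathcal H$ for $z\ne0$. If $\mathcal H$ is a multiple of the identity, continuity gives $\Delta'=0$ at $z=\mathcal E=0$, for real or complex momenta.

The same conclusion holds for a split band at real momenta. Use $\mathcal E$ as one momentum coordinate and hold the others fixed. Since $\partial_{\mathcal E}\mathcal H=1+O(z)$, every eigenvalue of $\mathcal H$ crosses zero at some $\mathcal E=O(z)$. Unit null vectors at different crossings obey

$$
w_1^\dagger\big[\mathcal H(\mathcal E_1)-\mathcal H(\mathcal E_2)\big]w_2=0,
$$

so $w_1^\dagger w_2=O(z)$. Along a subsequence $z\to0$ the null vectors tend to an orthonormal basis, which $\Delta'$ annihilates.

In both cases $\delta_s\Delta=C\,\delta_s\mathcal H$ on shell. This is the change of $\delta_sA_n$ in the second line of Eq. (2.11). In the first line, energy conservation gives $\mathcal E=-\sum_a\Omega_a(S_a)$ at the shifted momenta. By Eq. (2.10), the first line changes by exactly the opposite amount, up to $O(\tau^2)$.

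The hard process therefore enters only through its physical amplitudes. Everything else in the theorem is one-particle data or the equation of state $\mathcal L(F)$.

### 2.5 Beyond Subleading Order

The accuracy of Eq. (2.11) cannot be improved using the same data. For $n+1=2m\ge4$, add the Lorentz-invariant operator

$$
\big(\partial_\mu\partial_\nu\phi^I\,\partial^\mu\partial^\nu\phi^I\big)^m .
$$

Around every vacuum it begins at order $n+1$ in fluctuations. It changes neither $H$, $D$, $\mathcal L(F)$ nor any $A_j(F)$ with $j\le n$.

It adds to $A_{n+1}$ a multiple of $\sum_{\rm pairings}\prod(k_a\cdot k_b)^2\,e_a\cdot e_b$, with Minkowski products of momenta. This is of order $q^2$ and does not vanish. For a superfluid, or for coplanar transverse phonons polarized normal to their plane, all its terms are positive at generic real momenta.

## 3 Superfluids

### 3.1 Setup

A relativistic superfluid has one Goldstone field, $\phi=t+\pi$ [13]. Its vacua are labelled by a chemical potential $\mu$, equal to one in the reference state, and by a velocity $\mathbf u$. A soft phonon with $e=1$ carries $\delta\mu=-i\omega_q$ and $\mathbf u=-i\mathbf q$.

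The functions $K$ and $G$ are invariant when $k$ and $F$ are boosted together. A boost sends $(E,\mathbf p)$ to $(E+\mathbf u\cdot\mathbf p,\ \mathbf p+\mathbf uE)$ and preserves $U^2d^3p$. Along the boost directions we therefore have, on shell,

$$
\delta E=\mathbf u\cdot\mathbf p-E\,\mathbf u\cdot\mathbf v,\qquad
\delta A_n=-\sum_a\big(E_a\,\mathbf u\cdot\partial_a+\tfrac12\mathbf u\cdot\mathbf v_a\big)A_n .
\tag{3.1}
$$

### 3.2 Soft Theorem

Eq. (2.12) becomes

$$
\theta_a=-i\,\frac{\mathbf q\cdot\mathbf p_a-E_a\,\mathbf q\cdot\mathbf v_a+\omega_q\,\partial E_a/\partial\mu}{\omega_q-\mathbf v_a\cdot\mathbf q}.
\tag{3.2}
$$

This holds for any dispersion relation, so it includes all tree-level gradient corrections to the leading soft factor. For $|E|=c|\mathbf p|$ it reduces to

$$
\theta_a=\frac{i(1-c^2)}{c^2}E_a+\frac{ig_3\,\omega_qE_a^2}{2(\omega_qE_a-c^2\,\mathbf q\cdot\mathbf p_a)},\qquad
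g_3=-2\Big(\frac{d\ln c}{d\ln\mu}+\frac{1-c^2}{c^2}\Big).
$$

The first term cancels at leading order by energy conservation. The second is the soft factor of [3].

With one derivative per field we have $D=0$, and the complete single-soft theorem is

$$
A_{n+1}=\Big[\sum_a\Big(\theta_a+\tfrac12\{\theta_a,\mathbf q\cdot\partial_a\}+iE_a\,\mathbf q\cdot\partial_a+\tfrac i2\mathbf q\cdot\mathbf v_a\Big)-i\omega_q\frac{\partial}{\partial\mu}\Big]A_n+O(q^2).
\tag{3.3}
$$

The last two terms in the sum form the boost generator familiar from [1,3]. The derivative in $\mu$ is new. As noted in [1], each multiplicity brings an independent coupling. That coupling is encoded in the dependence of $A_n$ on $\mu$.

### 3.3 Amplitudes

We can test the new term in a model with no boost symmetry,

$$
L=\tfrac12\dot\pi^2-\tfrac12c^2(\nabla\pi)^2+\tfrac{g}{6}\dot\pi^3+\tfrac{\lambda}{24}\dot\pi^4 .
$$

In the vacuum $\dot\pi=z$, to first order in $z$, we have $E\propto1-gz/2$, $U\propto1-gz/4$ and $A_3=i(g+\lambda z)\prod E_aU_a$.

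Let $\mathcal N=\prod E_aU_a$ at $z=0$, and set $E_a'=E_a(\mathbf p_a+\mathbf q)$ and $y_a=E_a+\omega_q$. With $\delta z=-i\omega_q$, Eq. (1.1) predicts

$$
A_4=\omega_q\mathcal N\Big[\lambda-\frac94g^2-\frac{g^2}{2}\sum_{a=1}^3\frac{E_a'}{y_a-E_a'}\Big]+O(q^2).
$$

The Feynman diagrams give $A_4=\omega_q\mathcal N\big[\lambda-g^2\sum_a y_a^2/(y_a^2-E_a'^2)\big]$. The two expressions agree, because

$$
\frac{y^2}{y^2-E'^2}=\frac{E'}{2(y-E')}+\frac{2y+E'}{2(y+E')}
$$

and the last fraction is $\tfrac34+O(q)$.

## 4 Solids

### 4.1 Setup

For a solid, $\phi^i=x^i+\pi^i$. In a crystal with one derivative per field and nondegenerate hard branches, Eq. (2.14) applies directly with $D=0$.

The isotropic solid needs more care, since strain splits its transverse band. We use the notation of [3], with $B^{ij}=\partial_\mu\phi^i\partial^\mu\phi^j-\delta^{ij}$ in mostly plus signature and square brackets for traces:

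$$
L=-\tfrac12[B]+\lambda_{010}[B^2]+\lambda_{200}[B]^2+\lambda_{001}[B^3]+\lambda_{110}[B][B^2]+\lambda_{300}[B]^3+\cdots .
\tag{4.1}
$$

With $\kappa_{L,T}=1-c_{L,T}^2$, the quadratic couplings are $\lambda_{010}=\kappa_T/4$ and $\lambda_{200}=(\kappa_L-2\kappa_T)/8$. We take $c_L\neq c_T$ in this section.

The twelve components of $\zeta$ split into a velocity, a rotation and a strain:

$$
\mathbf u=i\omega_q\mathbf e,\qquad
\rho=\tfrac i2(\mathbf e\,\mathbf q^T-\mathbf q\,\mathbf e^T),\qquad
\varepsilon=\tfrac i2(\mathbf e\,\mathbf q^T+\mathbf q\,\mathbf e^T).
$$

On a transverse leg, $U=\mathsf e/\sqrt{2|E|}$ at $F_0$, where the two columns of $\mathsf e$ are orthonormal and perpendicular to $\mathbf n=\mathbf p/|\mathbf p|$. We extend the frame to nearby vacua so that $\mathsf e^T\delta U$ is symmetric.

### 4.2 Soft Theorem

**Energies.** Regard $f=-L$ as a function of the eigenvalues $b_i$ of $1+B$, and let subscripts on $f$ denote derivatives. Expand the action around a static diagonal strain. For waves along axis 1, polarized along axes 1 and 2, the speeds are

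$$
c_{11}^2=1+\frac{2b_1f_{11}}{f_1},\qquad c_{12}^2=1+\frac{b_1(f_1-f_2)}{(b_1-b_2)f_2}.
$$

By isotropy, these fix the full response to first order in $\varepsilon$. Setting $b_i=1+2\varepsilon_{ii}$ and adding the boost term of Eq. (3.1), we find

$$
\begin{aligned}
\delta E_L&=\kappa_L\,\mathbf u\cdot\mathbf p-\frac{E}{c_L^2}\Big[(\kappa_L+\kappa_L\kappa_T+24\lambda_{001}+16\lambda_{110})\,\mathbf n^T\varepsilon\mathbf n+(4\kappa_L\lambda_{200}+8\lambda_{110}+24\lambda_{300})\,{\rm tr}\,\varepsilon\Big],\\
\delta H_T&=\kappa_T\,\mathbf u\cdot\mathbf p-\frac{E}{c_T^2}\Big[(\kappa_T+6\lambda_{001})\,\mathbf n^T\varepsilon\mathbf n+4(\kappa_T\lambda_{200}+\lambda_{110})\,{\rm tr}\,\varepsilon+(\kappa_T^2+6\lambda_{001})\,\mathsf e^T\varepsilon\,\mathsf e\Big].
\end{aligned}
\tag{4.2}
$$

**Dipole terms.** Appendix A gives $D_L=0$ and

$$
D_T=-\tfrac12\{\delta H_T,\mathfrak a\}-\frac1{2E}\,\mathsf e^T\Big[\Gamma+\frac{\delta K\,\mathbf n\,\mathbf q^T-\mathbf q\,\mathbf n^T\delta K}{2|\mathbf p|}\Big]\mathsf e .
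\tag{4.3}
$$

Here $\mathfrak a=\mathsf e^T(\mathbf q\cdot\partial)\mathsf e$ is the Berry connection along $\mathbf q$, and $\Gamma$ is given by Eq. (A.2). The first term makes the momentum derivatives in Eq. (1.1) covariant. The second rotates the polarization of the hard phonon.

**The hard amplitude.** An internal rotation leaves $A_n$ unchanged if the frame transforms as $U\to(1+\rho)U$. Returning to our frame multiplies it by $1-\mathsf e^T\rho\,\mathsf e$. The same adjustment in Eq. (3.1) replaces $\partial_a$ by $\nabla_a$, where $\nabla A=\partial A-A\,\mathsf e^T\partial\mathsf e$ on transverse legs. Hence

$$
\delta A_n=-\sum_a\big(E_a\,\mathbf u\cdot\nabla_a+\tfrac12\mathbf u\cdot\mathbf v_a\big)A_n-\sum_{a\in T}A_n\,(\mathsf e^T\rho\,\mathsf e)_a+\varepsilon_{ij}\frac{\partial A_n}{\partial\varepsilon_{ij}}.
\tag{4.4}
$$

The first term is the boost contribution treated in [3]. The helicity rotation and the six strain derivatives supply the other nine components. Together, Eqs. (1.1) and (4.2)–(4.4) give the entire $O(q)$ term.

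## 5 Fluids

A perfect fluid is a solid whose Lagrangian depends only on $\det(1+B)$, so that $c_T=0$. We take all external phonons to be longitudinal. Their band satisfies the conditions of Sec. 2.1. Internal transverse lines carry $1/\omega^2$, which is finite at generic kinematics, so no regulator is needed.

Linear volume-preserving maps act only on the index of $\phi^i$. The energies and amplitudes in a static vacuum therefore depend only on the number density $\varrho=\det F^i_j$. The rotation and the traceless strain drop out, and Eq. (2.14) holds with $D=0$ and

$$
\delta=\delta_{\rm boost}+i\,(\mathbf q\cdot\mathbf e)\,\varrho\,\frac{\partial}{\partial\varrho}.
\tag{5.1}
$$

Here $\delta_{\rm boost}$ is Eq. (3.1) with $\mathbf u=i\omega_q\mathbf e$. The density derivative is the one component not fixed by boosts and volume-preserving diffeomorphisms.

## 6 Soft Bootstrap

Following [3], call an isotropic solid with Lagrangian (4.1) exceptional if its three-point amplitudes vanish and all higher tree amplitudes are $O(q^2)$ in every single soft limit. Complex kinematics are allowed. Ref. [3] showed that the first condition is equivalent to

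$$
c_L=c_T=c,\qquad 6\lambda_{001}=-8\lambda_{110}=48\lambda_{300}=-\kappa^2,\qquad \kappa=1-c^2 .
\tag{6.1}
$$

That work also fixed the couplings through fifth order and matched the amplitudes through five points to multi-field Dirac–Born–Infeld (DBI) theory.

We prove that for each $c>0$ there is exactly one exceptional solid, up to an additive constant and as a power series in $B$:

$$
L=-\frac1\kappa\sqrt{\det(1+\kappa B)} .
\tag{6.2}
$$

At $\kappa=0$ this is understood as the free theory $-\frac12[B]$. Its expansion reproduces Eq. (6.1). It also gives the quartic couplings of [3], namely $\kappa^3/12$, $\kappa^3/32$, $-3\kappa^3/32$ and $7\kappa^3/384$ for $[B][B^3]$, $[B^2]^2$, $[B]^2[B^2]$ and $[B]^4$.

### 6.1 Existence

The action of Eq. (6.2) is $-c^3/\kappa$ times the volume of the graph of $\phi$ in a flat space with metric

$$
ds^2=-dt^2+d\mathbf x^2+\frac{\kappa}{c^2}\,d\boldsymbol\phi^2=-dt^2+\frac{d\mathbf X^2}{c^2}+\kappa\,d\boldsymbol\pi^2,\qquad \mathbf X=\mathbf x+\kappa\boldsymbol\pi .
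$$

The solid is thus a tilted brane, in analogy with the moving brane that describes the exceptional superfluid [14]. Using $(t,\mathbf X)$ as coordinates on the brane gives

$$
S=-\frac1\kappa\int dt\,d^3X\sqrt{\det\big[\delta^{ij}+\kappa\,(c^2\nabla\pi^i\cdot\nabla\pi^j-\dot\pi^i\dot\pi^j)\big]} .
\tag{6.3}
$$

This is multi-field DBI. The change of variables is local order by order and is the identity at linear order, so it preserves all tree amplitudes.

The enhanced soft limit of DBI is known [15], and it also follows from our theorem. Eq. (6.3) is even in $\pi$, so odd amplitudes vanish and $\delta H=D=0$. Thus $A_{n+1}=\delta A_n+O(q^2)$. Every homogeneous vacuum is again a flat brane, and a linear change of ambient coordinates makes the action around it even. For odd $n$, the physical amplitude $A_n(F)$ therefore vanishes for all $F$. By Sec. 2.4 we may set $\delta A_n=0$.

### 6.2 Uniqueness

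Any exceptional solid agrees with Eq. (6.2) through cubic order, by Eq. (6.1). Suppose the first difference is a homogeneous polynomial $P(B)$ of degree $m\ge4$, and write $P$ also for its symmetric multilinear form.

The $m$-point amplitudes of the two theories differ by a contact term proportional to $P(X_1,\dots,X_m)$, where $X_a=\mathbf p_a\mathbf e_a^T+\mathbf e_a\mathbf p_a^T$. The polarizations are unconstrained because $c_L=c_T$. This term is linear in the soft momentum, and the matrices $X_m$ span all symmetric matrices. Since both amplitudes are $O(q^2)$,

$$
P(X_1,\dots,X_{m-1},Y)=0
\tag{6.4}
$$

for every symmetric $Y$ and all generic on-shell $(m-1)$-point kinematics.

We use one algebraic fact. The matrices $X=\mathbf p\mathbf e^T+\mathbf e\mathbf p^T$ include every symmetric matrix with eigenvalues of signs $(+,0,-)$. They are therefore Zariski dense in the irreducible cubic $\det X=0$. A polynomial that vanishes on them is divisible by $\det X$. In particular, a quadratic form that vanishes on them is zero.

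Now arrange the hard legs in pairs with opposite four-momenta and equal polarizations. If $m-1$ is odd, include one collinear triple with momenta $x_ak$, where $\sum x_a=0$, and with equal polarizations.

Eq. (6.4) holds on these configurations by continuity. For $m\ge5$ the groups can point in different directions. The velocities are then not all equal, so the configuration is a smooth point of the on-shell variety and a limit of generic points. For $m=4$, the triple is a limit of the complex kinematics $k_a=x_a\lambda\tilde\lambda_a$ with $\sum x_a\tilde\lambda_a=0$, as the spinors $\tilde\lambda_a$ coincide.

Each pair inserts two copies of the same $X$ into $P$. By the algebraic fact and polarization, we may replace them by two arbitrary symmetric matrices. For odd $m$ this gives $P=0$.

For even $m$ it gives $P(X,X,X,Y_4,\dots,Y_m)=0$. Fix $Y_5,\dots,Y_m$ and consider the quartic

$$
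Q(Z)=P(Z,Z,Z,Z,Y_5,\dots,Y_m).
$$

All first derivatives of $Q$ are divisible by $\det Z$. Euler's identity then gives $Q=\ell\det Z$ with $\ell$ linear. Differentiating shows that $\det Z$ divides $\ell\,\partial\det Z$. Since $\det Z$ is an irreducible cubic, this forces $\ell=0$. Hence $P=0$, which proves uniqueness.

## 7 Conclusions

We have determined tree amplitudes with any number of soft phonons through subleading order. The inputs are the equation of state, one-particle data, and the hard amplitude in nearby homogeneous vacua. Symmetries evaluate some directional derivatives of that amplitude. The others are physical responses to strain, density or chemical potential, and they complete the $O(q)$ term. We have also shown that this accuracy is optimal for such data, and that the exceptional solid is unique to all orders.

Our results have definite limits. They hold at tree level, so the question of loop corrections raised in [6] remains open. They exclude kinematics in which a soft denominator vanishes, as well as the collinear regime of the fractional soft limits of [16]. We have also left aside framids, whose Goldstone fields do not have the shift symmetry assumed here.

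## Appendix A: The Dipole Term

We simplify Eq. (2.8). All expressions are evaluated on shell at $F_0$ after differentiation, and $d$ and $\delta$ are treated as real derivations when taking adjoints. Differentiating $KU=W(\omega-H)$ gives

$$
dK\,U+K\,dU=\Omega W,\qquad \delta K\,U+K\,\delta U=-W\,\delta H .
$$

Next, multiply the first relation in Eq. (2.2) by $W$ on the right. This shows that $(\omega-H)^{-1}(1-\sigma U^\dagger W)$ is regular. Hence $U^\dagger W=\sigma+(\omega-H)Y$ for a regular matrix $Y$, whose on-shell value is $\frac12U^\dagger\partial_\omega^2K\,U$. It follows that

$$
d(U^\dagger W)=\Omega Y,\qquad \delta(U^\dagger W)=-\delta H\,Y .
$$

These four relations eliminate the derivatives of $K$ and $W$ from Eq. (2.8), leaving

$$
\begin{aligned}
-2\sigma D={}&2U^\dagger\Gamma U+\Omega\,(W^\dagger\delta U-\delta U^\dagger W)+\delta H\,W^\dagger dU-dU^\dagger W\,\delta H\\
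&+\delta U^\dagger K\,dU-dU^\dagger K\,\delta U+\Omega\,[Y,\delta H].
\end{aligned}
\tag{A.1}
$$

For a Lagrangian that depends only on $\partial\phi$, define $C^{\mu\nu}_{IJ}=\partial^2\mathcal L/\partial F^I_\mu\partial F^J_\nu$. The kinetic operator is $-\partial_\mu C^{\mu\nu}\partial_\nu$, and one soft insertion has the symbol $\delta C^{\mu\nu}(k+q/2)_\mu(k-q/2)_\nu$. Therefore

$$
K_{IJ}=C^{\mu\nu}_{IJ}k_\mu k_\nu,\qquad
\Gamma_{IJ}=\tfrac12\big(\delta C^{\mu\nu}_{IJ}-\delta C^{\mu\nu}_{JI}\big)q_\mu k_\nu .
\tag{A.2}
$$

Here $K$ is real and symmetric, so we choose $U$ real, while $\Gamma$ is antisymmetric. For $r=1$ the terms of Eq. (A.1) vanish or cancel in pairs, and $D=0$.

For the transverse band of Sec. 4, we have $W=2EU$ and $Y\propto1$. With our choice of frame, both terms proportional to $\Omega$ vanish. The two terms containing $\delta H$ and $dU$ sum to $\sigma\{\delta H,\mathfrak a\}$. Finally, on shell $K\propto\mathbf n\mathbf n^T$, and

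$$
\mathbf n^TdU=-\frac{\mathbf q^TU}{|\mathbf p|},\qquad \mathbf n^TK\,\delta U=-\mathbf n^T\delta K\,U .
$$

Thus $\delta U^TK\,dU=U^T\delta K\,\mathbf n\,\mathbf q^TU/|\mathbf p|$, and Eq. (4.3) follows.
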